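\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Definition}[theorem]{Definition}
\newtheorem*{classical}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\diam}{diam}

\title{A short proof of the van der Corput lemma for self-similar measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the van der Corput lemma of Algom, Chang, Wu, and Wu for non-atomic self-similar measures, for both $C^k$ and non-flat $C^{1+\alpha}$ phases. Earlier proofs go through Tsujii's large deviations theorem, a disintegration of the measure, or $L^2$-flattening. We replace these by a one-step recursion for a high moment of the Fourier transform, which follows from Minkowski's inequality.
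\end{abstract}

\section{Introduction}
\subsection{A van der Corput lemma for self-similar measures}
The classical van der Corput lemma turns a lower bound on a derivative of the phase into decay of an oscillatory integral:

\begin{classical}[{\cite[Chapter VIII, Proposition 2]{Stein}}]
For each $k\geq 2$ there is $c_k>0$ such that every smooth real function $g$ with $|g^{(k)}|\geq 1$ on a bounded interval $J$ satisfies
\[
\left|\int_J e^{2\pi i\lambda g(x)}\,dx\right|\leq c_k\lambda^{-1/k}\quad\text{for all }\lambda>0.
\]
\end{classical}

Algom, Chang, Wu, and Wu \cite{ACWW} showed that power decay persists when $dx$ is replaced by any non-atomic self-similar measure. Our aim is to prove their theorem using only the mean value theorem and the inequalities of H\"older and Minkowski.

We first fix the setting. Let $\Phi=\{f_1,\dots,f_n\}$ be an iterated function system (IFS) of maps $f_i(x)=r_ix+t_i$ on $\R$, with $0<|r_i|<1$, and let $p_1,\dots,p_n>0$ have sum $1$. Write $h\nu$ for the push-forward of a measure $\nu$ by a map $h$. The associated \emph{self-similar measure} is the Borel probability measure $\mu$ determined by
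\begin{equation}\label{eq:ss}
\mu=\sum_{i=1}^n p_i\cdot f_i\mu .
\end{equation}
Its support $K$ is compact and satisfies $K=\bigcup_i f_i(K)$. The measure is non-atomic exactly when the $f_i$ have no common fixed point, and we assume this throughout. No separation condition is imposed. As in \cite{ACWW}, we regard $\mu$ as fixed, and constants may depend on it. All phases are real valued.

\begin{theorem}[{\cite[Theorem 1.1]{ACWW}}]\label{thm:Ck}
Let $\mu$ be a non-atomic self-similar measure whose support lies in an interval $J$, and let $k\geq2$. There is $\tau=\tau(\mu,k)>0$ with the following property. If $g\in C^k(J)$ and $\max_{2\leq j\leq k}|g^{(j)}|\geq c_0>0$ on $J$, then for some $C=C(g)>0$,
\begin{equation}\label{eq:vdc}
\left|\int e^{2\pi i\lambda g(x)}\,d\mu(x)\right|\leq C\lambda^{-\tau}\quad\text{for all }\lambda>0.
\end{equation}
\end{theorem}

The first result of this kind is due to Kaufman \cite{Kaufman}. Mosquera and Shmerkin \cite{MS} treated $g''>0$ and all IFSs with a single contraction ratio; see also Chang and Gao \cite{CG}. Arbitrary ratios were handled independently in \cite{ACWW} and by Baker and Banaji \cite{BB}. The proof in \cite{ACWW} rests on Tsujii's theorem \cite{Tsujii} that $\widehat\mu$ decays polynomially outside a sparse set of frequencies, as does the later work of Algom and Khalil \cite{AK} on curves. The proof in \cite{BB} disintegrates $\mu$ into random infinite convolutions, and then combines large deviations with the Erd\H{o}s--Kahane argument. Banaji and Yu obtained good explicit exponents for measures of large dimension \cite{BY1}, and extensions to analytic maps in higher dimensions \cite{BY2}. The latter use Khalil's flattening theorem \cite{Khalil}, which comes from additive combinatorics. None of these results is used below.

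\subsection{Main technical theorem: phases with non-concentrated derivatives}
Theorem \ref{thm:Ck} is deduced in \cite{ACWW} from a statement about rougher phases, which we also prove. Let $\mathcal N_u(X)$ be the least number of intervals of length $u$ that cover a bounded set $X\subset\R$.

\begin{Definition}[{\cite[Definition 1.5]{ACWW}}]\label{def:nonflat}
Let $0<\delta\leq1$. We call $h$ \emph{$\delta$-non-flat} on $J$ if for each $\epsilon>0$ there is $N_0$ such that, for all integers $N>N_0$ and all bounded $X\subseteq J$,
\[
\diam h(X)<2^{-N}\quad\Longrightarrow\quad \mathcal N_{2^{-\delta N}}(X)<2^{\epsilon N}.
\]
\end{Definition}

\begin{theorem}[{\cite[Theorem 1.6]{ACWW}}]\label{thm:nonflat}
Let $\mu$ and $J$ be as in Theorem \ref{thm:Ck}, and let $0<\alpha,\delta\leq1$. There is $\tau=\tau(\mu,\delta,\alpha)>0$ such that \eqref{eq:vdc} holds, with some $C=C(g)$, for every $g\in C^{1+\alpha}(J)$ whose derivative is $\delta$-non-flat on $J$.
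\end{theorem}

In both theorems we may shrink $J$ to the convex hull of $K$, so from now on $J$ is compact. The non-degeneracy hypotheses on $g$ serve only to bound the mass that $g'\mu$ gives to short intervals, and both theorems are special cases of the next one. Put
\[
\|h\|_\alpha=\sup_J|h|+\sup_{x\neq y}\frac{|h(x)-h(y)|}{|x-y|^{\alpha}}.
\]

\begin{theorem}\label{thm:main}
Let $\mu$ be a non-atomic self-similar measure supported in $J$, and let $0<\alpha,s\leq1$. There are $\tau,C>0$, depending only on $\mu,\alpha,s$, with the following property. If $g\in C^{1+\alpha}(J)$ and $A>0$ satisfy
\begin{equation}\label{eq:nc}
\mu\{x:\,g'(x)\in I\}\leq A|I|^s\quad\text{for every interval }I,
\end{equation}
then
\[
\left|\int e^{2\pi i\lambda g(x)}\,d\mu(x)\right|\leq C\,(1+A+\|g'\|_\alpha)\,\lambda^{-\tau}\quad\text{for all }\lambda>0.
\]
\end{theorem}

We do not revisit the applications given in \cite{ACWW} to correlations of $(x^n \bmod 1)_{n\geq 1}$ and to self-conformal measures.

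\subsection{Outline of method}
Write $e(x)=e^{2\pi ix}$ and $\widehat\mu(\xi)=\int e(\xi x)\,d\mu(x)$. For a finite Borel measure $\nu$ on $\R$, let
\[
Q(\nu)=\sup_{x\in\R}\nu([x,x+1]).
\]
Linearizing $g$ on small cylinders bounds the integral in \eqref{eq:vdc} by $\int|\widehat\mu|\,d\nu$ plus a small error. Here $\nu$ is a probability measure on frequencies of size $O(T)$, where $T$ is a power of $\lambda$, and \eqref{eq:nc} makes $Q(\nu)$ polynomially small in $T$. By H\"older's inequality, it therefore suffices to prove the following.

\begin{Proposition}\label{prop:moment}
Let $\mu$ be a non-atomic self-similar measure and let $\epsilon>0$. There are $q\geq2$ and $C>0$ such that, for every $R\geq1$ and every finite Borel measure $\nu$ supported in $[-R,R]$,
\[
\int|\widehat\mu|^q\,d\nu\leq CR^{\epsilon}\,Q(\nu).
\]
\end{Proposition}

This statement is a reformulation of Tsujii's theorem. Indeed, taking $\nu$ to be Lebesgue measure shows that $\{|\xi|\leq R:\,|\widehat\mu(\xi)|\geq R^{-\epsilon/q}\}$ has measure at most $CR^{2\epsilon}$. For the converse, compare \cite[Section 2]{AK}. This is where the difficulty of Theorem \ref{thm:Ck} lies, and our contribution is a half-page proof of it.

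The idea is as follows. Self-similarity bounds $|\widehat\mu(\xi)|$ by an average of the values $|\widehat\mu(r_i\xi)|$, so we would like to pass from $\nu$ to its contracted copies. Contracting may multiply $Q(\nu)$ by a constant $L$. On the part of $\nu$ near a certain sparse lattice this loss does not occur, because different lattice points stay far apart. On the remaining part, two terms of the average partly cancel and we gain a factor $\eta<1$. For the $q$-th moment, one step therefore costs only $1+L\eta^q$, which tends to $1$ as $q\to\infty$.

Several ingredients are taken from earlier work. The dichotomy between frequencies near and far from a lattice underlies the Erd\H{o}s--Kahane argument \cite{Erdos,Kahane} and the main lemma of \cite{Tsujii}. Obtaining cancellation from two maps with equal ratios is a standard device; inequality \eqref{eq:far} below is essentially in Varj\'u and Yu \cite[Section 2]{VY}. Linearization goes back to \cite{Kaufman}, and we group cylinders by their ratio as in \cite{ACWW}; see \cite{BKS} for a general form of this averaging scheme. Finishing with H\"older's inequality follows \cite{BY1}. What appears to be new is the induction on the best constant in Proposition \ref{prop:moment}, taken over all $\nu$ at once. It closes after a single use of \eqref{eq:ss}. Thus it needs no product formula, and none of the auxiliary majorants, large deviations estimates, or counts of exceptional frequencies in \cite{Tsujii,BB}.

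\section{Preliminaries}
Let $r_{\min}$ and $r_{\max}$ be the least and greatest of the $|r_i|$, and let $p_{\min}=\min_ip_i$. For a word $\omega=\omega_1\cdots\omega_\ell$ put $f_\omega=f_{\omega_1}\circ\dots\circ f_{\omega_\ell}$, $r_\omega=r_{\omega_1}\cdots r_{\omega_\ell}$ and $p_\omega=p_{\omega_1}\cdots p_{\omega_\ell}$. The empty word has ratio $1$.

\subsection{The moment estimate}
\begin{proof}[Proof of Proposition \ref{prop:moment}]
We begin with two normalizations, in force for this proof only. If $f_i$ and $f_j$ have different fixed points, then they do not commute. So $f_i\circ f_j$ and $f_j\circ f_i$ are distinct maps with the same ratio and the same weight. Replacing $\Phi$ by its second iterate, which also generates $\mu$, we may assume that
\[
r_1=r_2,\qquad p_1=p_2,\qquad t_1\neq t_2.
\]
Fix an integer $L>1+1/r_{\min}$. Dilating $\mu$ multiplies all the $t_i$ by a constant and preserves the $r_i$ and $p_i$. It affects only the value of $C$ in the proposition, since the corresponding dilation of $\nu$ changes $R$ and $Q(\nu)$ by bounded factors. Hence we may also assume that $|t_1-t_2|=1/L$.

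By \eqref{eq:ss} we have $\widehat\mu(\xi)=\sum_ip_i\,e(t_i\xi)\,\widehat\mu(r_i\xi)$, so
\begin{equation}\label{eq:near}
|\widehat\mu(\xi)|\leq\sum_ip_i\,|\widehat\mu(r_i\xi)|\quad\text{for all }\xi.
\end{equation}
Let $E=L\Z+[-\frac12,\frac12]$. For $\xi\notin E$ we have
\[
\tfrac12|e(t_1\xi)+e(t_2\xi)|=|\cos(\pi\xi/L)|\leq\theta:=\cos\frac{\pi}{2L}<1.
\]
Put $p_i'=\theta p_i$ for $i=1,2$, and $p_i'=p_i$ otherwise. Combining the first two terms of the sum for $\widehat\mu(\xi)$ gives
\begin{equation}\label{eq:far}
|\widehat\mu(\xi)|\leq\sum_ip'_i\,|\widehat\mu(r_i\xi)|\quad\text{for }\xi\notin E,\qquad\text{where }\eta:=\sum_ip_i'<1.
\end{equation}
Choose $q\geq2$ so large that
\begin{equation}\label{eq:q}
1+L\eta^q\leq r_{\max}^{-\epsilon}.
\end{equation}
For $R>0$, let $M(R)$ be the least number such that $\int|\widehat\mu|^q\,d\nu\leq M(R)\,Q(\nu)$ for all finite $\nu$ supported in $[-R,R]$. Since $|\widehat\mu|\leq1$, we have $M(R)\leq2\lceil R\rceil$.

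Given such a $\nu$, let $\nu_0$ and $\nu_1$ be its restrictions to $E$ and $\R\setminus E$. Denote their push-forwards under $\xi\mapsto r_i\xi$ by $r_i\nu_0$ and $r_i\nu_1$; these are supported in $[-r_{\max}R,\,r_{\max}R]$. The preimage of a unit interval under this map has length $1/|r_i|<L-1$. So it meets at most one of the unit intervals that make up $E$, and it can be covered by $L$ unit intervals. Therefore
\[
Q(r_i\nu_0)\leq Q(\nu)\qquad\text{and}\qquad Q(r_i\nu_1)\leq L\,Q(\nu).
\]
Minkowski's inequality, applied to \eqref{eq:near} and \eqref{eq:far}, now gives
\begin{align*}
\|\widehat\mu\|_{L^q(\nu_0)}&\leq\sum_ip_i\,\|\widehat\mu\|_{L^q(r_i\nu_0)}\leq\big(M(r_{\max}R)\,Q(\nu)\big)^{1/q},\\
\|\widehat\mu\|_{L^q(\nu_1)}&\leq\sum_ip'_i\,\|\widehat\mu\|_{L^q(r_i\nu_1)}\leq\eta\,\big(L\,M(r_{\max}R)\,Q(\nu)\big)^{1/q}.
\end{align*}
Adding $q$-th powers, we obtain
\[
M(R)\leq(1+L\eta^q)\,M(r_{\max}R)\leq r_{\max}^{-\epsilon}\,M(r_{\max}R).
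\]
Thus $R^{-\epsilon}M(R)$ does not decrease when $R$ is replaced by $r_{\max}R$. Starting from $R\geq1$, repeat this until the argument lies in $(r_{\max},1]$, where $M\leq 2$. We conclude that $M(R)\leq2r_{\max}^{-\epsilon}R^\epsilon$.
\end{proof}

\subsection{Non-concentration of the derivative}
The two lemmas of this section are standard, and are needed only to check \eqref{eq:nc}. We include proofs for completeness. The first is due to Feng and Lau \cite[Proposition 2.2]{FL}.

\begin{Lemma}\label{lem:frostman}
There is $s_0=s_0(\mu)\in(0,1]$ such that $\mu(I)=O(|I|^{s_0})$ for all intervals $I$.
\end{Lemma}

\begin{proof}
Let $\phi(u)=\sup_x\mu([x,x+u])$. Take $f_i,f_j$ with different fixed points. For some $\ell$, the sets $f_i^\ell(K)$ and $f_j^\ell(K)$ are at distance $d>0$. An interval $I$ of length $u<d$ misses one of them, so at least one term of $\mu(I)=\sum_{|\omega|=\ell}p_\omega\,\mu(f_\omega^{-1}I)$ vanishes. Hence
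\[
\phi(u)\leq(1-p_{\min}^\ell)\,\phi(u/r_{\min}^\ell)\quad\text{for }0<u<d.
\]
Choose $s_0\in(0,1]$ with $r_{\min}^{\ell s_0}\geq1-p_{\min}^\ell$. Then $u^{-s_0}\phi(u)$ does not decrease when $u<d$ is replaced by $u/r_{\min}^\ell$. It is at most $d^{-s_0}$ for $u\geq d$, and hence for all $u>0$.
\end{proof}

Part (1) of the next lemma is the classical sublevel set argument; see for instance \cite{CCW}. Part (2) is implicit in \cite[Section 3]{ACWW}.

\begin{Lemma}\label{lem:sublevel}
Let $h:J\to\R$ be continuous. In each of the following cases, $\mu\{x:\,h(x)\in I\}=O_h(|I|^s)$ for all intervals $I$.
\begin{enumerate}
\item[(1)] $h\in C^m(J)$, $\max_{1\leq j\leq m}|h^{(j)}|\geq c_0>0$ on $J$, and $s=s_0/m$.
\item[(2)] $h$ is $\delta$-non-flat on $J$, and $s=\delta s_0/2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $\mu$ is a probability measure, it suffices to treat sufficiently small $|I|>0$.

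(1) By uniform continuity, $J$ is a finite union of intervals $J'$, on each of which $|h^{(j)}|\geq c_0/2$ for some $j=j(J')\in\{1,\dots,m\}$. Suppose that $x_0,\dots,x_j\in J'\cap h^{-1}(I)$ are pairwise at least $u$ apart, and fix $a\in I$. The mean value theorem for divided differences, applied to $h-a$, gives $\zeta\in J'$ with
\[
\frac{c_0}{2}\leq|h^{(j)}(\zeta)|=j!\left|\sum_{i=0}^j\frac{h(x_i)-a}{\prod_{l\neq i}(x_i-x_l)}\right|\leq(j+1)!\,\frac{|I|}{u^j}.
\]
This is impossible for $u=(3(j+1)!\,|I|/c_0)^{1/j}$. So for this $u$, the set $J'\cap h^{-1}(I)$ is covered by $j$ intervals of length $2u=O_h(|I|^{1/m})$. Now apply Lemma \ref{lem:frostman} and sum over $J'$.

(2) Use Definition \ref{def:nonflat} with $\epsilon=s$, and choose $N>N_0$ with $2^{-N-1}\leq|I|<2^{-N}$. Then $h^{-1}(I)$ is covered by fewer than $2^{sN}$ intervals of length $2^{-\delta N}$. By Lemma \ref{lem:frostman}, its measure is $O(2^{sN-\delta s_0N})=O(|I|^s)$.
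\end{proof}

\section{Proof of Theorems \ref{thm:Ck}, \ref{thm:nonflat} and \ref{thm:main}}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Implicit constants in this proof depend only on $\mu,\alpha,s$. The claim is trivial for $\lambda\leq1$, so let $\lambda>1$ and put
\[
B=1+A+\|g'\|_\alpha,\qquad T=\lambda^{\alpha/(2+\alpha)},\qquad b=T^{-2/\alpha}.
\]
Then $\lambda b=T$ and $\lambda b^{1+\alpha}=1/T$.

\medskip
\noindent\textbf{Step 1: Linearization.}
Let $\mathcal W$ be the set of words $\omega$ with $|r_\omega|\leq b<|r_{\omega^-}|$, where $\omega^-$ is $\omega$ without its last letter. Every infinite word has exactly one prefix in the finite set $\mathcal W$, so iterating \eqref{eq:ss} gives
\begin{equation}\label{eq:cut}
\mu=\sum_{\omega\in\mathcal W}p_\omega\cdot f_\omega\mu .
\end{equation}
For $\omega\in\mathcal W$ and $x,y\in K$, the mean value theorem yields
\[
\lambda g(f_\omega(x))=\lambda g(f_\omega(y))+\lambda r_\omega\,g'(f_\omega(y))\,(x-y)+O(B/T).
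\]
Exponentiating and integrating in $x$, we get, for every $y\in K$,
\[
\left|\int e(\lambda g)\,d(f_\omega\mu)\right|\leq\big|\widehat\mu\big(\lambda r_\omega\,g'(f_\omega(y))\big)\big|+O(B/T).
\]
Now integrate over $y$ with respect to $\mu$, and use \eqref{eq:cut}:
\begin{equation}\label{eq:lin}
\left|\int e(\lambda g)\,d\mu\right|\leq\int|\widehat\mu|\,d\nu+O(B/T),\qquad\text{where }\ \nu=\sum_{\omega\in\mathcal W}p_\omega\cdot(\lambda r_\omega g')(f_\omega\mu).
\end{equation}
Note that $\nu$ is a probability measure supported in $[-BT,BT]$.

\medskip
\noindent\textbf{Step 2: The frequencies are spread out.}
Let $\mathcal C=\{r_\omega:\,\omega\in\mathcal W\}$. Words in $\mathcal W$ have length $O(1+\log T)$, and $r_\omega$ depends only on how often each letter occurs in $\omega$. Hence
\[
\sharp\,\mathcal C=O\big((1+\log T)^n\big)=O(T^{s/3}).
\]
For each $r\in\mathcal C$ we have $\lambda|r|\geq r_{\min}T$, and $\sum_{\omega\in\mathcal W:\,r_\omega=r}p_\omega\cdot f_\omega\mu\leq\mu$ by \eqref{eq:cut}. So for every unit interval $I$, assumption \eqref{eq:nc} gives
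\[
\nu(I)\leq\sum_{r\in\mathcal C}\mu\{x:\,\lambda r\,g'(x)\in I\}\leq\sharp\,\mathcal C\cdot A\,(r_{\min}T)^{-s}.
\]
Thus $Q(\nu)=O(BT^{-2s/3})$.

\medskip
\noindent\textbf{Step 3: Applying the moment estimate.}
Let $q\geq2$ be given by Proposition \ref{prop:moment} for $\epsilon=s/3$. By H\"older's inequality and that proposition, with $R=BT$,
\[
\int|\widehat\mu|\,d\nu\leq\left(\int|\widehat\mu|^q\,d\nu\right)^{1/q}=O\Big(\big((BT)^{s/3}\cdot BT^{-2s/3}\big)^{1/q}\Big)=O\big(BT^{-s/(3q)}\big).
\]
Together with \eqref{eq:lin}, this proves the theorem with
\[
\tau=\frac{\alpha s}{3q(2+\alpha)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:Ck} and \ref{thm:nonflat}]
In Theorem \ref{thm:Ck}, the derivative $g'$ is Lipschitz on the compact interval $J$. By Lemma \ref{lem:sublevel}(1) with $h=g'$ and $m=k-1$, it satisfies \eqref{eq:nc} with $s=s_0/(k-1)$. So Theorem \ref{thm:main} applies with $\alpha=1$, and its exponent depends only on $\mu$ and $k$.

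In Theorem \ref{thm:nonflat}, Lemma \ref{lem:sublevel}(2) gives \eqref{eq:nc} with $s=\delta s_0/2$. So Theorem \ref{thm:main} applies, and its exponent depends only on $\mu,\delta,\alpha$.
\end{proof}

The exponents can be computed from the IFS and its weights, through \eqref{eq:q} and the choice of $s_0$ in Lemma \ref{lem:frostman}. We have not tried to optimize them.

\end{document}
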